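# All Solutions of the Space-Time Conformable Burgers' Equation in Quadratures and Theta Functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine every solution of the space-time conformable Burgers' equation that can be written with algebraic operations, exponentials, integration in $x$, arbitrary functions of time, and Riemann theta functions whose periods may depend on time. A solution has this form if and only if finitely many explicit Bäcklund transforms carry it to the Cole–Hopf transform of a finite sum of explicit theta series. The result includes the classical Burgers' equation. It also shows that elliptic functions of constant modulus give nothing beyond quadratures.

## 1. Introduction

The conformable derivative of order $0<\alpha\le1$ [1] acts on differentiable functions by $D^\alpha f(t)=t^{1-\alpha}f'(t)$. We study the space-time conformable fractional Burgers' equation (CFBE)

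$$D_t^\alpha u+uD_x^\alpha u=\sigma D_x^\alpha D_x^\alpha u,\qquad \sigma\ne0. \tag{1.1}$$

A change of variables removes conformable derivatives (see, e.g., [2]). Put $u=-2\sigma v$, take $x^\alpha/\alpha$ and $\sigma t^\alpha/\alpha$ as independent variables, and call them $x$ and $t$ again. Then the Cole–Hopf transform [3] gives

$$v_t=v_{xx}+2vv_x,\qquad v=\phi_x/\phi,\qquad \phi_t=\phi_{xx}. \tag{1.2}$$

The potential $\phi$ is unique up to a constant factor.

Many exact solutions are known. Hassaballa, Adam, Yousif and Nouh [4] applied the Painlevé test of [5] to Eq. (1.1), and listed 71 solutions obtained from travelling waves and the Bäcklund transform (BT) $u\mapsto u-2\sigma D_x^\alpha u/u$. For $\alpha=1$, Benton and Platzman [6] tabulated about thirty-five solutions, and Kudryashov and Sinelshchikov [7] reduced a list of seventy travelling waves to one Riccati equation. Buchstaber and Bunkova (Netay) [8] developed an ansatz that includes Weierstrass sigma functions with time-dependent invariants. The symmetry operators of the heat equation are described in [9].

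These works construct solutions or treat a fixed ansatz. We prove a completeness theorem in which no ansatz is imposed; we know of no earlier one for the class below. The class is modelled on the classical functions of Painlevé and Umemura [10].

**The class $\mathcal C$.** We work with analytic functions on a small complex bidisc, which may be shrunk. Let $\mathcal C$ be the smallest class that contains $x$ and all functions of $t$, and is closed under:

i. arithmetic operations and solution of algebraic equations;

ii. exponentiation and antiderivatives in $x$;

iii. substitution of $z_1,\dots,z_g\in\mathcal C$ into any $z$-derivative of
$$\theta(z|\tau)=\sum_{m\in\mathbb Z^g}e^{\pi i\,m^T\tau m+2\pi i\,m^Tz},$$
where $\tau=\tau(t)$ is any analytic symmetric matrix with $\operatorname{Im}\tau>0$.

Thus $\mathcal C$ contains the elementary and Liouvillian functions, and the elliptic and abelian functions with time-dependent moduli. The change of variables above preserves $\mathcal C$.

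**Theta packets.** Take $g\ge0$, constants $a,t_0$, a polynomial $R(m,x)$, an affine function $b(m)$, and a quadratic polynomial $c(m)$ whose quadratic part has negative definite real part. With $s=t-t_0$, the corresponding *packet* is

$$\Theta=\sum_{m\in\mathbb Z^g}R(m,\,x+2s\partial_x)\left[\frac{1}{\sqrt{1-4as}}\exp\left(\frac{ax^2+b(m)x+s\,b(m)^2}{1-4as}+c(m)\right)\right]. \tag{1.3}$$

It converges for small $s$ and solves the heat equation, with initial value

$$\Theta(x,t_0)=\sum_{m\in\mathbb Z^g} R(m,x)\,e^{ax^2+b(m)x+c(m)}. \tag{1.4}$$

**Bäcklund transforms.** A *Galilean operator* is a nonzero operator $L=c_0+c_1\partial_x+c_2(x+2t\partial_x)$ with constants $c_j$. It commutes with $\partial_t-\partial_x^2$. When $L\phi\neq0$, the map $\phi\mapsto L\phi$ induces the BT

$$B_Lv=v+\partial_x\log\big(c_0+c_2x+(c_1+2c_2t)v\big). \tag{1.5}$$

The BT of [4] is the case $L=\partial_x$.

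**Theorem.** *For an analytic solution $u=-2\sigma\phi_x/\phi$ of the CFBE, the following are equivalent.*

*(a) $u\in\mathcal C$.*

*(b) There are Galilean operators $L_1,\dots,L_r$ such that $L_r\cdots L_1\phi$ is a finite, possibly zero, sum of packets.*

*(c) Finitely many transforms (1.5) carry $\phi_x/\phi$ to $\Theta_x/\Theta$, where $\Theta\neq0$ is a finite sum of packets.*

*If $u$ can be built using only constant matrices $\tau$, or without operation iii, then the sum in (b) can be taken to be zero.*

The new and difficult implication is (a)$\Rightarrow$(b). Sec. 2 proves a strong form of the Painlevé property and draws its geometric consequences. Sec. 3 uses them to prove (a)$\Rightarrow$(b). Sec. 4 completes the proof and gives the solutions explicitly, and Sec. 5 concludes.

## 2. Painlevé property for the space-time conformable Burgers' equation

Let $\Omega$ be an algebraic closure of the field of meromorphic functions on the bidisc. Let $k\subset\Omega$ be the algebraic closure of the field of meromorphic functions of $t$, so that $k=\ker\partial_x$. A *base field* is an algebraically closed subfield $E\subset \Omega$ that contains $k(x)$ and is stable under $\partial_x$ and $\partial_t$. The smallest one is $E_0=\overline{k(x)}$. Finitely many elements of $\Omega$ always become analytic on a smaller bidisc. We shrink finitely often and enlarge these fields accordingly.

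A *module* over a differential field is a finite-dimensional vector space with commuting operators $\partial_x,\partial_t$ that obey the Leibniz rule. It is *triangular* if it has a complete flag of submodules. A *heat element* is an element with $\phi_t=\phi_{xx}$. We call it *triangular over $E$* if $E[\partial_x]\phi$ is a triangular module. This property persists when $E$ is enlarged.

Let $0=N_0\subset\dots\subset N_n=E[\partial_x]\phi$ be such a flag. Starting from $\phi_n=\phi$, define

$$\partial_x\phi_j\equiv v_j\phi_j,\quad \partial_t\phi_j\equiv q_j\phi_j\pmod{N_{j-1}},\qquad \phi_{j-1}=(\partial_x-v_j)\phi_j .$$

Put $U_j=2\sum_{l>j}\partial_xv_l$. Then $(\partial_t-\partial_x^2-U_j)\phi_j=0$, and hence

$$q_j=\partial_xv_j+v_j^2+U_j,\qquad \partial_tv_j=\partial_xq_j. \tag{2.1}$$

This follows by downward induction, since Eq. (2.1) gives Darboux's identity
$$(\partial_t-\partial_x^2-U_{j-1})(\partial_x-v_j)=(\partial_x-v_j)(\partial_t-\partial_x^2-U_j).$$

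The first lemma excludes movable poles and branching for heat elements of any rank.

**Lemma 1.** *Let $\kappa$ be an algebraically closed field of characteristic zero with a derivation $\delta$. On $\kappa((s^{1/d}))$ put $\partial_x=d/ds$ and $\partial_t=\delta+c\,\partial_x$, where $c\in\kappa$. Then every heat element $\phi$ of a module $N$ lies in $\kappa[[s]]\cdot\ker(\partial_x|N)$, possibly after increasing $d$.*

*Proof.* The operator $\delta=\partial_t-c\partial_x$ commutes with $\partial_x$ on $N$. By the Levelt–Turrittin theorem [11, Ch. 3], after increasing $d$ we have $N=\bigoplus N_\beta$. Here $\beta$ is a polynomial in $s^{-1/d}$ without constant term, and $\Lambda=s\partial_x-s\beta_s$ has a constant matrix in some basis of $N_\beta$. The off-diagonal blocks of $\delta$ are linear and commute with $\partial_x$, so they vanish. We may therefore assume $N=N_\beta$.

Expand $\phi=\sum\phi_\rho$ in generalized eigenvectors of $\Lambda$. The eigenvalues $\rho$ lie in finitely many progressions $\rho_0+\frac1d\mathbb Z_{\ge0}$. The operator $\delta-\delta(\beta)$ commutes with $\Lambda$, so it preserves the generalized eigenspaces.

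Suppose $\beta$ has a pole of order $a>0$. Then $\partial_x^2$ lowers the lowest eigenvalue in a progression by exactly $2a+2$, while $\partial_t$ lowers it by at most $a+1$. Hence $\phi=0$.

If $\beta=0$, the heat equation reads
$$\Lambda(\Lambda-1)\phi_\rho=s^2(\delta\phi_{\rho-2}+c\,\partial_x\phi_{\rho-1}).$$
The left side is injective unless $\rho=0$ or $1$. So only integers $\rho\ge0$ occur. The equations for $\rho=0,1$ give $\phi_0\in\ker\partial_x$ and $\phi_1\in s\ker\partial_x$. Since $\ker\partial_x$ is $\delta$-stable, induction gives $\phi_j\in s^j\ker\partial_x$ for all $j$. ∎

**Three types of extension.** Each of the following extensions of a base field $E$ is generated by a point $p$ of a commutative algebraic group $X$, which we view over $E$.

*Type 1.* Adjoin finitely many $x$-antiderivatives of elements of $E$, together with all their $t$-derivatives. Let $S$ be the sum of $E$ and their $k$-span, and let $\xi_1,\xi_2,\dots$ represent a $k$-basis of $S/E$. By the Kolchin–Ostrowski theorem [12], the $\xi_i$ are algebraically independent, and every element of $E(S)$ with $x$-derivative in $E$ lies in $S$. Here $X$ is the affine space on enough of the $\xi_i$ to define the data at hand. The others are adjoined whenever $\partial_t$ is applied.

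*Type 2.* Adjoin a transcendental $\xi=e^f$ with $f\in E$. Here $X=\mathbb G_m$.

*Type 3.* Let $A$ be an abelian variety over $k$, given analytically by $\mathbb C^g/\Pi(t)\mathbb Z^{2g}$. Its universal vector extension $X=A^\natural$ is analytically $\mathbb C^{2g}/\mathbb Z^{2g}$. The projection $\mathrm{pr}:X\to A$ is $\gamma\mapsto w=\Pi\gamma$, with fibre $F=\ker\Pi$. Meromorphic functions that are polynomial along the fibres are rational on $X$.

Given $\gamma^0\in E^{2g}$, let $p$ be the point $\gamma=\gamma^0(x,t)$, and adjoin the values at $p$ of the rational functions on $X$. We call $p$ *linear* if $\gamma^0$ is affine in $x$ over $k$. The derivations act on $X$ as the regular vector fields
$$d_x=\partial_x+\gamma_x^0\cdot\partial_\gamma,\qquad d_t=\partial_t+\gamma_t^0\cdot\partial_\gamma ,$$
the second being the Gauss–Manin connection plus a translation. We have $d_xw=\Pi\gamma^0_x$ and $d_tw=\dot\Pi\gamma+\Pi\gamma^0_t$. So $d_x$ does not raise the degree along the fibres, and $d_t$ raises it by at most one.

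Every function in $\mathcal C$ lies at the top of a finite tower

$$E_0\subset E_1\subset\dots\subset E_M, \tag{2.2}$$

in which each field is the algebraic closure of such an extension of the previous one. Only operation iii needs comment. Take $\Pi=(I,\tau)$, $\gamma=(\gamma',\gamma'')$, $\gamma^0=(z,0)$ and $\eta=2\pi i\gamma''$. The functions $(\partial_w+\eta)^\mu\theta(w)$ are sections of one line bundle on $X$, and their values $\partial^\mu\theta(z)$ at $p$ do not all vanish. These values are therefore $E(p)$-multiples of one of them, $h$, and $h_x/h\in E(p)$. Extensions of types 1 and 2 then adjoin $h$. By Poincaré's reducibility theorem, we may assume that each $A$ in the tower is simple.

We use three known facts.

**(F1)** [12, Ch. VI] The Zariski closure of $p$ over $E$ is a translate of a connected $k$-subgroup of $X$. If it is all of $X$, we call $p$ *generic*. In that case no nonempty proper closed subset of $X$ is $\partial_x$-stable. Indeed, translation by $-p$ makes such a subset defined over $k$, and it is invariant under the Galois group $X(k)$.

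**(F2)** (Coleman, Laumon [13]) $H^0(A^\natural,\mathcal O)=E$ and $H^1(A^\natural,\mathcal O)=0$. In particular no proper subgroup of $A^\natural$ maps onto $A$, since the quotient would be affine.

**(F3)** Let $y$ be an $E_0$-point of an abelian variety over $k$. If the $x$-derivative of its analytic coordinates lies in $k$, then $y$ is a $k$-point. The reason is that $dx$ is not a holomorphic differential on a complete curve.

**Lemma 2.** *Let $p$ be generic, and let $\phi$ be triangular over $\overline{E(p)}$. After replacing $p$ by a division point, all $v_j$ lie in $E(p)$. Moreover $\mathcal E=\sum_j\mathcal O_X\partial_x^j\phi$ is a vector bundle, filtered by subbundles stable under both derivations, with line bundle quotients $\mathcal L_1,\dots,\mathcal L_n$. The same holds for the $x$-line over $k$.*

*Proof.* Let $Y$ be a prime divisor of $X$. By (F1), $\partial_x$ maps a local equation of $Y$ to a unit. Taylor's formula then identifies the completed local ring with $\kappa_0[[s]]$, where $\kappa_0=\ker\partial_x$ and $\partial_xs=1$. Since $\partial_t$ commutes with $\partial_x$, it has the form required in Lemma 1, with $\kappa=\overline{\kappa_0}$.

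Extend the valuation in any way, and apply Lemma 1 to $\phi$ modulo $N_{j-1}$. Its minimal operator $(\partial_x-v_j)\cdots(\partial_x-v_n)$ then has a basis of solutions in $\kappa[[s]]$. So no $v_j$ contains fractional powers of $s$, and the extension generated by the $v_j$ is unramified at every $Y$.

By purity of the branch locus [14], this extension defines an étale cover of $X$. Affine space has no nontrivial connected étale covers. Those of $\mathbb G_m$ and $A^\natural$ are dominated by multiplication by an integer, because $A^\natural$ is an affine-space bundle over $A$. This proves the first claim.

Lemma 1 also bounds the pole orders along $Y$ of all the $\partial_x^j\phi$. For all but finitely many $Y$, they are regular combinations of the first $n$ of them. So $\mathcal E$ is coherent. It is stable under $\partial_x$, and also under $\partial_t$ by the heat equation. Filter it by its intersections with the $N_j$. A coherent sheaf with an action of $\partial_x$ has $\partial_x$-stable Fitting ideals, so it is locally free by (F1). ∎

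For the rest of this section, $X=A^\natural$ and $p$ is generic. Standard facts on abelian varieties can be found in [15]. Every line bundle $\mathcal L$ on $X$ comes from a unique line bundle on $A$, also written $\mathcal L$. The latter is the product of a bundle defined over $k$ and a point $y\in\hat A(E)$ of the dual variety. Its Néron–Severi class $H$ is an integral alternating form $\omega$ on $\mathbb Z^{2g}$ that vanishes on $F\times F$. The variety $\hat A$ is $F^*$ modulo a lattice, and $\gamma\mapsto\omega(\cdot,\gamma)|_F$ defines a homomorphism $h_H:A\to\hat A$, which is nonzero if $H\ne0$.

**Lemma 3.** *Let $\mathcal L$ carry regular connections $\nabla_x,\nabla_t$ over $d_x,d_t$, and let $e$ be a nonzero rational section. Then $\nabla_xe/e$ and $\nabla_te/e$ have fibre degrees at most $1$ and $2$. Their parts of these degrees are the following forms in $f\in F$:*

$$\lambda(f)=-2\pi i\,\partial_x\big[\omega(f,\gamma^0)+y(f)\big],\qquad Q(f)=\pi i\,\omega(f,\dot f). \tag{2.3}$$

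*Here $f=f(t)$ is a section of $F$, and the bracket is the analytic coordinate of the point $h_H(\mathrm{pr}\,p)+y$. If $H\ne0$, then $\lambda\neq0$.*

*Proof.* Multiplying $e$ by a rational function does not change the parts in question, so take $e$ from $A$. It is a meromorphic function $\vartheta(w;x,t)$ satisfying
$$\vartheta(\Pi\gamma+\Pi n)=\pm e^{2\pi i[B(n,\gamma)+\frac12B(n,n)+C(n)]}\vartheta(\Pi\gamma),\qquad n\in\mathbb Z^{2g}.$$
Here $B$ is bilinear over $k$, with $B(\cdot,F)=0$ and $B(n,n')-B(n',n)=\omega(n,n')$. The form $C$ is linear, and $C|_F$ differs from the coordinate of $y$ by a term independent of $x$.

Under $\gamma\mapsto\gamma+n$, the function $\vartheta\,e^{-\pi iB(\gamma,\gamma)-2\pi iC(\gamma)}$ is multiplied by $\pm e^{\pi i\omega(n,\gamma)}$. In this frame, $d_\bullet-\pi i\,\omega(\gamma,\gamma^0_\bullet)$ is therefore a holomorphic connection for $\bullet=x,t$. Its coefficient on $e$ is
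$$d_\bullet\log\vartheta-d_\bullet\big(\pi iB(\gamma,\gamma)+2\pi iC(\gamma)\big)-\pi i\,\omega(\gamma,\gamma^0_\bullet).$$
This is polynomial along the fibres. By (F2), it differs from $\nabla_\bullet e/e$ by a function of $x,t$ alone.

The first term has degree at most $0$ for $\bullet=x$ and at most $1$ for $\bullet=t$. Also $B(f,\cdot)=\omega(f,\cdot)$, and differentiating $B(\cdot,f)=0$ gives $\dot B(f,f)=-\omega(f,\dot f)$. Reading off the top terms gives Eq. (2.3).

If $\lambda=0$, then $h_H(\mathrm{pr}\,p)+y$ is a $k$-point, so $h_H(\mathrm{pr}\,p)\in\hat A(E)$. Since $p$ is generic, $H=0$. ∎

For the factors $\mathcal L_j$ of Lemma 2 we get $\deg U_j\le1$. The terms of degree two in Eq. (2.1) then give the key relation

$$Q=\lambda^2. \tag{2.4}$$

The form $Q$ is defined over the algebraically closed field $k$. Hence **$\lambda$ has coefficients in $k$** for each factor.

**Lemma 4.** *(i) If $H$ is not nef, then $H^0(X,\mathcal L)=0$. If $H=0$, then $\dim H^0(X,\mathcal L)\le1$.*

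*(ii) An extension $0\to\mathcal L'\to\mathcal F\to\mathcal L''\to0$ of bundles with both connections splits if $H'-H''$ is not nef. It also splits if $H'=H''$ and $\mathcal L'\not\cong\mathcal L''$.*

*Proof.* The sheaf $\mathrm{pr}_*\mathcal O_X$ is the union of the subsheaves $\mathcal O_{\le d}$ of fibre degree at most $d$. The successive quotients are $\mathcal O_A\otimes\mathrm{Sym}^dF^*$. So if $H^i(A,\mathcal L)=0$, then $H^i(X,\mathcal L)=0$. A non-nef bundle on $A$ has no sections, and a nontrivial bundle with $H=0$ has no cohomology. With (F2), this proves (i).

For (ii), put $\mathcal L=\mathcal L'\otimes\mathcal L''^{-1}$. In both cases $H^0(X,\mathcal L)=0$. The extension class in $H^1(X,\mathcal L)$ is the coboundary of the horizontal section $\mathrm{id}$, so $\nabla_x$ kills it.

In the second case $H^1(X,\mathcal L)=0$. In the first case $H^0(A,\mathcal L)=0$, so the groups $H^1(A,\mathcal L\otimes\mathcal O_{\le d})$ form an increasing filtration of $H^1(X,\mathcal L)$. Its graded space embeds in $H^1(A,\mathcal L)\otimes\mathrm{Sym}\,F^*$. There $\nabla_x$ acts as multiplication by $\lambda\ne0$, so $\nabla_x$ is injective.

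The class therefore vanishes in both cases. A splitting of bundles is horizontal, because its derivatives lie in $H^0(X,\mathcal L)=0$. ∎

## 3. Exact solutions for the space-time conformable Burgers' equation

Let $u\in\mathcal C$. Then $\phi_x/\phi\in E_M$ for a tower (2.2), so $\phi$ is triangular over $E_M$. We prove (b) in four steps.

**Step 1: descent.** *Suppose $\phi$ is triangular over the algebraic closure of an extension of $E$ of type 1, 2 or 3, with $A$ simple. Then it is triangular over $E$, or over $\overline{E(p')}$ for a linear point $p'$.*

*Case 1: types 1 and 2.* Apply Lemma 2. Each $\mathcal L_j$ has a global generator $e_j$. Write $\phi_j\equiv re_j$, so that $v_j=b+r_x/r$ with $b=\nabla_xe_j/e_j$ regular on $X$. Let $\deg$ be the total degree in the $\xi_i$ for type 1. For type 2, let it be the pole order at either $\xi=\infty$ or $\xi=0$. Neither derivation raises $\deg$.

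We show by downward induction on $j$ that $\deg v_j\le0$. By Eq. (2.1), $v=v_j$ satisfies
$$v_t=v_{xx}+2vv_x+\partial_xU_j,\qquad \deg U_j\le0.$$
If $\deg v>0$, this forces $\deg v_x\le0$. For type 2 that is impossible. A leading term $a\xi^d$ with $d\neq0$ does not lie in $k$, so its derivative is nonzero and has the same degree.

For type 1 we get $b_x\in E$, so $b\in S\setminus E$. Write $[\,\cdot\,]_d$ for the part of degree $d$. The terms of degree one give
$$b_x+\partial_x[r_x/r]_0=\frac{[b_t]_1}{2[b]_1},$$
where $\partial_x$ acts on coefficients. The right side is a rational function of the $\xi_i$ over $k$. Substitute values from $k$ for the $\xi_i$, avoiding the denominators. We obtain $(b+b^*)_x\in k$ for some $b^*\in E$. Thus $b+b^*\in kx+k$, so $b\in E$, a contradiction.

Hence $\deg v_j\le0$, and Eq. (2.1) gives $\deg q_j\le0$. So $\nabla_xe_j$ and $\nabla_te_j$ lie in $Ee_j$. Each $H^0(X,\mathcal L_j)$ is then a union of finite-dimensional $\partial_x$-stable spaces. Since $\phi\in H^0(X,\mathcal E)$, the space $E[\partial_x]\phi$ is finite-dimensional.

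Filter this space by the flag and then by degree. For type 2 the pieces have rank at most one. For type 1 they are submodules of $Ee_j\otimes_k\mathrm{Sym}^d_k(S/E)$. Such a submodule has the form $Ee_j\otimes V$, where $V$ is a finite-dimensional $\partial_t$-stable $k$-space. On a smaller disc, $V$ has a $\partial_t$-horizontal basis. So $\phi$ is triangular over $E$.

*Case 2: type 3, with $p$ not generic.* Since $A$ is simple, (F1) and (F2) give $\mathrm{pr}\,p\in A(E)$. Then $p$ differs from an $E$-point by a point of $F$ whose $x$-derivative lies in $E$. Case 1 applies.

*Case 3: type 3, with $p$ generic.* Apply Lemma 2. If all factors have $H=0$, Lemma 4(i) shows that $H^0(X,\mathcal E)$ is a finite-dimensional triangular module over $E$. It contains $\phi$, and we are done.

Otherwise take a factor with $H\ne0$. Its form $\lambda$ has coefficients in $k$. By Lemma 3, the coordinate of $h_H(\mathrm{pr}\,p)+y$ is affine in $x$, so this point lifts to a linear point $p'$ of $\hat A^\natural$. Since $A$ is simple, $h_H$ is an isogeny. Hence $\mathrm{pr}\,p$ is rational over $\overline{E(p')}$, and Case 2 applies over that field. This completes Step 1.

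Now descend the tower (2.2), adding each new linear point to all the remaining fields. A tuple of linear points is a linear point of the product. We conclude that

$$\phi\ \text{is triangular over }\overline{E_0(p)}\ \text{for one linear point }p\text{ of some }A^\natural. \tag{3.1}$$

If the matrices $\tau$ are constant, then $F$ is constant and $Q=0$. Eq. (2.4) and Lemma 3 then force $H=0$ in Case 3. So no linear point is ever added, and $\phi$ is triangular over $E_0$.

**Step 2: the part without theta functions.** *A heat element $\phi$ that is triangular over $E_0$ is killed by a product of Galilean operators.*

Apply Lemma 2 to the $x$-line. In the top quotient, $\phi\equiv Re$ and $\nabla_xe=be$, with $R,b\in k[x]$. The function $v_n=b+R_x/R$ satisfies Eq. (1.2). Comparing degrees in $x$ gives $b=2ax+b_0$, with
$$\dot a=4a^2,\qquad \dot b_0=4ab_0 .$$
Either $a=0$ and $b_0$ is constant, or $a=-1/(4(t-t_1))$ and $b_0=\mathrm{const}/(t-t_1)$. In both cases $\partial_x-b$ is a $k$-multiple of a Galilean operator $L$. So $L^{1+\deg R}\phi$ is a heat element of $N_{n-1}$, and induction on $n$ proves the claim.

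This already proves the last assertion of the Theorem.

**Step 3: separation of the theta parts.** We may assume that $p$ in (3.1) is generic over $E_0$. To see this, let $A_1\subset A$ be the smallest abelian subvariety whose Lie algebra contains $\Pi\gamma^0_x$. Up to isogeny, $A=A_1\times A_2$. The $A_2^\natural$-component of $p$ is a $k$-point plus a fibre vector affine in $x$, so it can be dropped. The remaining component is generic by (F1)–(F3) and the minimality of $A_1$. If $A_1=0$, Step 2 finishes the proof.

Apply Lemma 2. For each factor, $\lambda$ has coefficients in $k$, so $y_x$ does too. By (F3), $y$ is a $k$-point. Thus the factor is defined over $k$, and
$$\lambda_H(f)=-2\pi i\,\omega(f,\gamma^0_x).$$

By Lemma 4(ii), a factor can be moved above its upper neighbour whenever the difference of their classes, lower minus upper, is not nef. So we can move all nef factors to the bottom. The quotient by them has no sections. Since $\mathcal E$ is generated by the derivatives of the section $\phi$, this quotient is zero. All factors are therefore nef.

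Next move the factors with $H\ne0$ to the bottom, where they form a subbundle $\mathcal E^+$. All factors of $\mathcal E/\mathcal E^+$ have $H=0$. By Lemma 4(i), the image of $\phi$ there is triangular over $E_0$. Step 2 gives Galilean operators with
$$\psi:=L_r\cdots L_1\phi\in H^0(X,\mathcal E^+).$$

We claim that distinct classes in $\mathcal E^+$ are incomparable. Suppose $H,H'$ occur and $H'-H$ is nef. Then $\ker\omega'\subset\ker\omega$. By Poincaré reducibility, $\omega=\omega'(J\cdot,\cdot)$ for some $J\in\mathrm{End}(A)\otimes\mathbb Q$, and $J$ preserves $F$. The form $\omega'(f_1,\dot f_2)$ is symmetric on $F$, as one sees by differentiating $\omega'(f_1,f_2)=0$. Eq. (2.4) and its polarization give
$$\lambda_H(f)^2=\pi i\,\omega'(Jf,\dot f)=\lambda_{H'}(Jf)\,\lambda_{H'}(f)=\lambda_H(f)\,\lambda_{H'}(f).$$
Since $\lambda_H\ne0$, we get $\lambda_{H'-H}=0$. Lemma 3 then gives $H'=H$, as claimed.

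By Lemma 4(ii), any two adjacent non-isomorphic factors of $\mathcal E^+$ can now be interchanged. So the copies of each factor $\mathcal L$ form a stable subbundle $\mathcal E_{\mathcal L}$. The sum of these subbundles is direct. It equals $\mathcal E^+$, because the cokernel is $\partial_x$-stable and has rank zero. By (F2), $\mathcal E_{\mathcal L}$ is a direct sum of copies of $\mathcal L$ as a bundle. Accordingly $\psi$ is a sum of heat elements
$$\psi_{\mathcal L}\in \mathrm{Hom}(\mathcal L,\mathcal E_{\mathcal L})\otimes_{E_0}H^0(X,\mathcal L).$$

**Step 4: each $\psi_{\mathcal L}$ is a sum of packets.** Assume $\psi_{\mathcal L}\ne0$. Then $\mathcal L$ has sections on $A$, so it comes from an ample bundle on a nonzero quotient $\bar A$. By (F2), all its sections on $X$ come from $\bar A^\natural$.

In a symplectic basis, $\bar A=\mathbb C^g/(\Delta\mathbb Z^g+\tau(t)\mathbb Z^g)$, with $\Delta$ a diagonal matrix of positive integers. After a translation defined over $k$, a basis of sections on $\bar A$ is
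$$\theta_\varepsilon(w)=\sum_{m\in\mathbb Z^g+\varepsilon}e^{\pi i\,m^T\tau m+2\pi i\,m^Tw},\qquad \varepsilon\in\Delta^{-1}\mathbb Z^g/\mathbb Z^g .$$
The sections $(\partial_w+\eta)^\mu\theta_\varepsilon$ have top parts $\eta^\mu\theta_\varepsilon$. By the degree filtration, they form a basis of $H^0(X,\mathcal L)$.

Evaluation at the generic point $p$ identifies $H^0(X,\mathcal L)$ with the $E_0$-space $\mathcal T$ having basis $\partial^\mu\theta_\varepsilon(z)$. Here $z$ is affine in $x$ over $k$, and $z_x\ne0$. The space $\mathcal T$ generates $\mathcal L$ and is stable under both derivations.

Each homomorphism $\mathcal L\to\mathcal E_{\mathcal L}\subset\Omega$ is now multiplication by a function. These functions form an $E_0$-space $\mathcal N$, which is stable under both derivations by the Leibniz rule. Thus every section of $\mathcal E_{\mathcal L}$, and in particular $\psi_{\mathcal L}$, has a *unique* expression

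$$\sum_\varepsilon\sum_{m\in\mathbb Z^g+\varepsilon}R_\varepsilon(m)\,e^{\pi i\,m^T\tau m+2\pi i\,m^Tz},\qquad R_\varepsilon\in\mathcal N[m]. \tag{3.2}$$

Put $\ell=2\pi i\,m^Tz_x$ and $\mu=2\pi i\,m^Tz_t$. By uniqueness, the heat equation for $\psi_{\mathcal L}$ is a polynomial identity in $m$ for each $R=R_\varepsilon$:
$$R_t-R_{xx}-2\ell R_x+\mu R+(\pi i\,m^T\dot\tau m-\ell^2)R=0 .$$
Let $R\ne0$ have degree $d$ and homogeneous parts $R_j$. The terms of degree $d+2$ give $\dot\tau=4\pi i\,z_xz_x^T$. The remaining terms give

$$2\ell\,\partial_xR_j-\mu R_j=(\partial_t-\partial_x^2)R_{j+1},\qquad 0\le j\le d,\quad R_{d+1}=0. \tag{3.3}$$

For $j=d$, cancel the largest power of $\ell$ dividing $R_d$; this is allowed because $\ell$ does not depend on $x$. It follows that $\ell$ divides $\mu$. So $\mu=2\ell\,(2ax+b_0)$ with $a,b_0\in k$. Downward induction in Eq. (3.3) now shows that every $R_je^{-ax^2-b_0x}$ is a polynomial in $x$.

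At a time $t_0$ where all the coefficients are analytic, Eq. (3.2) is therefore a finite sum of functions of the form (1.4). An analytic solution of the heat equation is determined by its value at $t_0$, since $\partial_t^n\psi=\partial_x^{2n}\psi$. Hence $\psi_{\mathcal L}$ is a finite sum of packets. This proves (a)$\Rightarrow$(b). ∎

## 4. BT and the complete family of solutions

**Proof of (b)$\Leftrightarrow$(c).** If $L_r\cdots L_1\phi\ne0$, apply $B_{L_1},\dots,B_{L_r}$. Otherwise stop at the last nonzero function in the chain. It is killed by a Galilean operator, so at a generic time it is the exponential of a quadratic in $x$. It is therefore a packet with $g=0$. The converse holds because potentials are unique up to constant factors. ∎

**Proof of (b)$\Rightarrow$(a).** The exponent in Eq. (1.3) is quadratic in $m$. Its quadratic part is independent of $x$, and its linear part is affine in $x$. So a packet is a finite combination of derivatives of some $\theta(z|\tau(t))$, with coefficients in $\mathcal C$. Hence packets lie in $\mathcal C$.

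It remains to invert a nonconstant Galilean operator $L$. Let $G\neq0$ be the exponential or Gaussian solution of the heat equation with $LG=0$. Put
$$\chi=\frac1{(c_1+2c_2t)\,G}.$$
Then $L=\chi^{-1}\partial_xG^{-1}$, and a direct check gives $\chi_t=-\chi_{xx}$. For a heat solution $\psi$, the heat solutions of $L\phi=\psi$ are exactly

$$\phi=G\int\big(\chi\psi\,dx+(\chi\psi_x-\chi_x\psi)\,dt\big), \tag{4.1}$$

where the form under the integral is closed. This operation preserves $\mathcal C$, so $\phi$ and $u$ lie in $\mathcal C$. ∎

The Theorem is proved. In explicit terms, **the solutions of the CFBE in $\mathcal C$ are exactly the Cole–Hopf transforms of the nonzero functions obtained from finite sums of packets (1.3) by finitely many quadratures (4.1).**

Remarks:

1. Every seed solution in [4] has a potential $C_1e^{\beta_1x+\beta_1^2t}+C_2e^{\beta_2x+\beta_2^2t}$. Applying the BT of [4] $n$ times replaces $C_j$ by $\beta_j^nC_j$. This shifts the wave, or reduces it to a constant if some $\beta_j=0$. All those solutions belong to the case of two packets with $g=0$, $a=0$ and constant $R$.

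2. Suppose a solution is built with elliptic or abelian functions of constant moduli, with any arguments and any depth of nesting. By the last assertion of the Theorem, its potential arises from $\psi=0$ by repeated use of Eq. (4.1). Such a solution can always be written with exponentials and quadratures alone.

3. Time-dependent periods do give more. Let $\Theta=\theta(x\,|\,\tau_0+4\pi it)$ with $g=1$. Any product of Galilean operators maps $\Theta$, at a generic time, to $\sum_mR(m,x)e^{\pi i\tau m^2+2\pi imx}$ with $R\ne0$. This is a polynomial in $x$ with periodic coefficients, and its leading coefficient is a nonzero Fourier series. So it does not vanish, and this solution is not of the kind described in Remark 2.

4. Here is an example with $g=2$, in the original variables of Eq. (1.1) and with $\sigma>0$. Put $\nu=m_1+\sqrt2\,m_2$ and
$$\phi=C+\frac{x^\alpha}{\alpha}+\sum_{m\in\mathbb Z^2\setminus\{0\}}\frac1\nu\exp\Big(-m_1^2-m_2^2-\frac{\sigma\nu^2t^\alpha}{\alpha}\Big)\sin\frac{\nu x^\alpha}{\alpha}.$$
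Then $D_x^\alpha\phi$ is a single packet, and $u=-2\sigma D_x^\alpha\phi/\phi$ solves Eq. (1.1).

## 5. Conclusion

We have classified all solutions of the space-time conformable Burgers' equation, including the case $\alpha=1$, that are expressible by quadratures and theta functions with time-dependent periods. They form one explicit family: finite sums of the packets (1.3), followed by finitely many inverse Bäcklund transforms (4.1). Any ansatz whose output lies in $\mathcal C$ can only produce members of this family. The classification does not treat period matrices that depend on $x$, or general solutions of higher-order linear differential equations such as Airy functions.
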